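\documentclass{article}
\usepackage{amsmath,amssymb,float}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{$\blacksquare$\end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}

\begin{document}

\title{Extending the diverging trajectories of the 1089 iteration\\
to a positive fraction of all integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf ABSTRACT}\end{center}

Iterative digital reversal (IDR) continues the 1089 trick indefinitely: the reversal of an integer is subtracted from it if it is smaller, and added otherwise. Almirantis and Li found IDR trajectories that grow without bound. They observed the same 8-cycle rhythm in the middle digits of all of them, and conjectured that infinitely many such trajectories exist. We prove that, for every $N\ge 8$, more than $5\%$ of all $N$-digit integers diverge. We also determine the limiting behavior of every trajectory that loses a digit only finitely often. It diverges, and eventually repeats itself every eight steps, apart from two new 9's near the front and two new 0's near the end. Its middle digits follow either the known rhythm $98,08,8,9,99,99,9,9$ or a second one, $01,91,1,0,00,00,0,0$. Each rhythm is reached from a positive fraction of all integers, and by at least $x^{1/20}$ pairwise disjoint trajectories starting below $x$, for large $x$. The conjecture therefore holds in a strong form, although the known rhythm is not universal. The density theorem and the two rhythms extend to every base $b\ge3$.

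\section{Introduction}

Take 614, subtract its reversal 416, and add to the difference 198 its own reversal 891. The answer is 1089, as it is for a great many other three-digit integers. Now try 21110001. One subtraction and one addition give 109989000, two more steps give 1099998900, two more give 10999989000, and the growth never ends. Both calculations follow the map
\begin{equation}\label{eq-map}
T(D)=\begin{cases}
D-\rev(D)&\mbox{if }\rev(D)<D,\\
D+\rev(D)&\mbox{if }\rev(D)\ge D,
\end{cases}
\end{equation}
where $\rev(D)$ is the positive integer $D$ read backwards. \citet{AL25} introduced this map under the name iterative digital reversal (IDR). We write $D_t=T^t(D_0)$.

Several questions arise from the second example. Is divergence confined to a few special digit patterns, or is it common among integers of every length? Can it be recognized from the initial integer? If the initial integer has a thousand irregular digits, what becomes of them in the long run?

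The two-step trick is well understood. \citet{webster} showed that its outcome is 99 times a string of 0's and 1's which records the borrows of the subtraction, and that the outcomes are counted by Fibonacci numbers; see also \citet{behrends}. \citet{AL25} describe earlier work of Papadakis on the same strings. Webster's formula is our starting point.

The closest earlier work on divergence is that of Almirantis and Li. Let $(x)_k$ denote $k$ copies of the symbol $x$. In \citet{AL25} they showed that $10(9)_i89(0)_i$, $i\ge2$, returns after eight steps with $i$ replaced by $i+2$. This family makes up two trajectories. They reported that the middle digits of every diverging trajectory they met run through $98,08,8,9,99,99,9,9$, and conjectured that infinitely many trajectories do so (Conjecture 3.12 of the arXiv version). Their companion paper \citep{AL24} reports from numerical runs that the share of diverging integers rises to about $20\%$ beyond $10^7$. We know of no earlier proof that this share stays away from zero. Particular growing digit patterns are also known for reverse-and-add in base 2 \citep{trigg} and for Conway's reverse-add-then-sort map \citep{guy,shattuck}.

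Instead of following a particular pattern, we impose conditions on four digits at each end of the integer and leave all the other digits free. We call the integers so obtained \emph{seeds}, and prove the following.
\begin{enumerate}
\item Every seed diverges, and more than $5\%$ of the $N$-digit integers are seeds for each $N\ge8$ (Theorem \ref{th-density}).
\item A trajectory contains a seed if and only if its number of digits drops only finitely often (Theorem \ref{th-loss}).
\item Whatever its inner digits, a seed ends in a growth pattern of period 8 (Theorem \ref{th-eight}).
\item Exactly two rhythms occur in the middle of these trajectories, and both are abundant (Theorems \ref{th-rhythm} and \ref{th-many}).
\end{enumerate}
The third statement takes the most work. We translate two steps of IDR into a rule acting on blocks of signs, and show that the blocks become periodic one after another, from the outside inward.

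The paper is organized as follows. Section 2 introduces seeds and proves the first two statements. Section 3 derives the block rule and proves the other two. The Discussion lists what remains open. The Appendices contain a worked example of the second rhythm and the extension to other bases.

\section{Extension of divergence to a positive fraction of all integers}

\subsection{Introducing comparison words and seeds}

Digits are numbered from the left, so that an integer with $n+1$ digits is $D=e_0e_1\cdots e_n$. A step \emph{loses a digit} if its result has fewer digits than its input.

\begin{definition}
{\bf (Comparison word):} The \emph{raw signs} of $D$ are $c_k=\mathrm{sgn}(e_k-e_{n-k})\in\{\pl,0,\mi\}$, $0\le k\le n$. To \emph{fill} a word is to replace every run of zeros lying between two equal nonzero signs by that sign. The comparison word $C(D)$ is the filled version of $c_0\cdots c_n$.
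\end{definition}

For example, 109989000 has raw signs $\pl0\pl000\mi0\mi$ and comparison word $\pl\pl\pl000\mi\mi\mi$. A comparison word is antisymmetric: letter $n-k$ is the negative of letter $k$. Filling does not change the last nonzero sign at or before a given position, nor the first one at or after it.

The next proposition is Webster's formula in this notation. We include its short proof.

\begin{proposition}[Webster]\label{prop-webster}
Suppose that $e_0>e_n$ and that $E=D-\rev(D)$ has $n+1$ digits. Then $E+\rev(E)=99W$, where $W=w_0w_1\cdots w_{n-1}$ is read in decimal. Here $w_k=1$ if the last nonzero letter among letters $0,\dots,k$ of $C(D)$ is $\pl$, and $w_k=0$ otherwise.
\end{proposition}

\begin{proof}
The column of $10^k$ subtracts $e_k$ from $e_{n-k}$. It borrows if $c_k=\pl$, does not borrow if $c_k=\mi$, and does as the previous column did if $c_k=0$. So its borrow is $w_k$, where $w_{-1}=w_n=0$. Hence
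\[
\rev(E)=\sum_{k=0}^n(e_{n-k}-e_k-w_{k-1}+10w_k)10^{n-k}=-E+99W .
\]
\end{proof}

\begin{definition}
{\bf (Seed):} A comparison word is \emph{escaping} if it begins with $\pl\pl\pl\pl$ or $\pl\pl\pl0$. The integer $D$ is a seed if $C(D)$ is escaping and $1\le e_0-e_n\le4$.
\end{definition}

\begin{proposition}\label{prop-seed}
If $C(D)$ is escaping, then $E=D-\rev(D)$ has $n+1$ digits, begins with $e_0-e_n$, and ends with $10-(e_0-e_n)$. Moreover, $F=E+\rev(E)$ is a seed with $n+2$ digits, of the form $1099\cdots00$.
\end{proposition}

\begin{proof}
By antisymmetry $n\ge6$ and $C(D)$ ends with $\mi\mi\mi$, so $w_{n-2}=w_{n-1}=0$. Thus nothing is borrowed from the leading column, which gives the statements about $E$.

The string $W$ begins with 1111. Since $99\times0.1111=10.9989$ and $99\times0.111\cdots=11$, the integer $F=99W$ has $n+2$ digits and begins with 1099.

If $C(D)$ begins with $\pl\pl\pl\pl$, then $W$ and $F$ end with 000. The raw signs of $F$ begin with $\pl0\pl$, and the next one is not $\mi$, because the fourth digit of $F$ is 9.

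If $C(D)$ begins with $\pl\pl\pl0$, it ends with $0\mi\mi\mi$. This zero was not filled, so the last nonzero letter before it is $\pl$. Then $W$ ends with 1100, $F$ ends with 8900, and the raw signs of $F$ begin with $\pl00\pl$.

In both cases $C(F)$ is escaping, and the first digit of $F$ exceeds the last by 1.
\end{proof}

\begin{theorem}\label{th-density}
The trajectory of a seed alternates subtractions and additions, never loses a digit, and gains one digit every two steps. For every $N\ge8$, at least $5.3625\%$ of the $N$-digit integers are seeds. In particular, the diverging integers have positive lower density.
\end{theorem}

\begin{proof}
For a seed $D$ we have $T(D)=E$. The first digit of $E$ is at most 4 and its last digit is at least 6, so $T(E)=F$. By Proposition \ref{prop-seed}, $F$ is a seed with one more digit than $D$. Induction gives the first statement.

Put $\delta_k=e_k-e_{n-k}$. The integer $D$ is a seed whenever
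\[
1\le\delta_0\le4,\qquad \delta_1,\delta_2,\delta_3\ge0,\qquad(\delta_2,\delta_3)\ne(0,0).
\]
For $N\ge8$ these conditions involve four disjoint pairs of digits. They hold for a fraction
\[
\frac{9+8+7+6}{90}\cdot\frac{55}{100}\cdot\frac{55^2-10^2}{100^2}=0.053625
\]
of the $N$-digit integers.
\end{proof}

\begin{corollary}\label{cor-ap}
The diverging integers have positive lower density in every arithmetic progression.
\end{corollary}

\begin{proof}
Passing to a subprogression, we may prescribe the string $S$ of the last $k\ge4$ digits, together with a residue modulo some $M$ coprime to 10. Let $S^r$ be the reversed string.

If $S$ does not end with 9, let $P$ be $S^r$ with its first digit raised by 1. Every integer $P9\cdots0S$ is a seed. If $S$ ends with 9, every integer $S^r1999\cdots0000S$ is mapped to one that begins with 1998 or 1999 and ends with $k$ zeros, which is a seed. In both cases the middle digits are free, and asymptotically a fraction $1/M$ of their choices gives the prescribed residue.
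\end{proof}

\subsection{Trajectories that lose a digit only finitely often}

Losing a digit is the ``caveat'' of the 1089 trick in \citet{AL25}. The next theorem shows that seeds account for all trajectories which are eventually free of it.

\begin{proposition}\label{prop-add}
No trajectory consists of additions only.
\end{proposition}

\begin{proof}
Suppose an addition $Y=D+\rev(D)$ gains no digit, and let $t_k$ be the carry out of the column of $10^k$. The calculation in Proposition \ref{prop-webster} gives $\rev(Y)=Y-99\sum_{k<n}t_k10^{n-1-k}$. If there was any carry, the next step is therefore a subtraction.

So in a trajectory of additions, every step is carry-free or gains a digit, and there are infinitely many gains. The result $Y$ of a gain begins with 1. Let $y$ be its last digit. No term ends with 0, since a subtraction would follow, so $y\ne0,9$. The step applied to $Y$ could gain a digit only if $y=8$, and it would then be a gain ending with 9. Hence that step is carry-free, and gives a palindrome with first digit $y+1$. This palindrome is doubled without carries until its first digit is at least 5.

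From the second gain on, we thus have $Y=2P$ for a palindrome $P=ap\cdots pa$ with $a\ge5$, and $y=2a-10$. From one gain to the next, $y$ changes by
\[
2\to2,\qquad4\to0,\qquad6\to4,\qquad8\to8 .
\]
So $y$ is always 2 or always 8. The second digit of the carry-free sum $Y+\rev(Y)$ is
\[
d=y+\varepsilon+\big((2p+1)\bmod10\big)\ge y+1,
\]
where $\varepsilon=1$ if $p\ge5$ and $\varepsilon=0$ otherwise.

If $y=8$, then $d=9$. The next value of $p$ is 9 and the next value of $d$ is 18, which is impossible. If $y=2$, the sum must be doubled without carries, so $d\in\{3,4\}$ every time. But then the next $p$ is 6 or 8, and the next $d$ is 6 or 10, again a contradiction.
\end{proof}

\begin{theorem}\label{th-loss}
A trajectory loses a digit only finitely often if and only if it contains a seed.
\end{theorem}

\begin{proof}
One direction is in Theorem \ref{th-density}. For the other, discard an initial segment so that no digit is ever lost. Call a term a \emph{turning point} if it undergoes a subtraction that is followed by an addition. Subtractions cannot go on forever, so Proposition \ref{prop-add} gives infinitely many turning points. At each of them $T^2(D)=99W$, by Proposition \ref{prop-webster}.

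An integer $10\cdots90$ loses a digit at once, and an integer $10\cdots89$ is mapped to $10\cdots90$. So neither form occurs in the trajectory. A turning point with two or three digits leads to 1089, so all turning points have at least four digits.

\emph{Case 1: a turning point $D$ whose letter 1 is not $\mi$.} Then $W$ begins with 11 and $F=99W$ begins with 10. If $C(D)$ begins with $\pl0$, antisymmetry shows that $W$ ends with 11, so $F$ ends with 89. If it begins with $\pl\pl0$ or $\pl\pl\mi$, then $W$ ends with 10 and $F$ with 90. These are excluded, so $C(D)$ begins with $\pl\pl\pl$.

If $C(D)$ is escaping, $F$ is a seed by Proposition \ref{prop-seed}. Otherwise $C(D)$ begins with $\pl\pl\pl\mi$. Then $W$ begins with 111 and ends with 100, so $F=109\cdots900$, and the raw signs of $F$ begin with $\pl00$. Since no digit is lost, $T(F)$ begins with 1 and ends with 9. Hence $F$ is another turning point of Case 1, and $C(F)$ begins with $\pl\pl\pl$. Its letter 2 is a filled zero, so letter 3 is also $\pl$, and $F$ is a seed.

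\emph{Case 2: a turning point whose letter 1 is $\mi$.} Then $W$ begins with 10 and ends with 1. So $F$ begins with 99 or 10, and ends with 89 or 99.
\begin{itemize}
\item The form $10\cdots89$ has been excluded.
\item The form $99\cdots89$ loses a digit.
\item The form $99\cdots99$ either loses a digit, or goes to $19\cdots98$ and then to $10\cdots89$.
\end{itemize}
Hence $F=10\cdots99$ and $T(F)=1\cdots00$. The following term begins with 1 and ends with 9, so $T(F)$ is a turning point of Case 1.
\end{proof}

\section{Extension of the 8-cycle rhythm to every seed}

\subsection{Introducing a block rule for comparison words}

Throughout this section $D_0$ is a seed. A \emph{round} is two steps of IDR, and $C_s=C(D_{2s})$ is the word at time $s$.

We write the letters of $C_s$ in consecutive unit cells of the real line, with the word centered at 0. We extend it by $\pl$ forever on the left and by $\mi$ forever on the right. Each round adds one digit, so \emph{the cells of $C_{s+1}$ are centered at the cell boundaries of $C_s$}. ``The letter at $y$'' means the letter in the cell centered at $y$.

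\begin{definition}
{\bf (Blocks, gaps and chains):} A \emph{block} is a maximal run of equal nonzero letters. Consecutive blocks have opposite signs. The interval between them is a \emph{gap}, and they \emph{touch} if its width is 0. An end of a block is \emph{closed} if it touches another block, and \emph{open} otherwise. A block of length 1 is a \emph{single}; all others, including the two infinite ones, are \emph{long}. A \emph{chain} is a maximal sequence of $m\ge1$ singles, each touching the next.
\end{definition}

Note that a closed end of a chain touches a long block.

\begin{theorem}[Block rule]\label{th-rule}
The word $C_{s+1}$ is obtained by writing the following letters at the cell boundaries of $C_s$, and then filling.
\begin{enumerate}
\item[(R1)] Write 0 at every interior point of a gap.
\item[(R2)] At the $a-1$ interior points of a block of sign $\sigma$ and length $a$, write $-\sigma$ if $a=2$, and $0(\sigma)_{a-3}0$ if $a\ge3$. In an infinite block write $\sigma$, except for a 0 at distance 1 from its end.
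\item[(R3)] At an open end of a long block write the sign of the block. Where two long blocks touch, write 0.
\item[(R4)] At the $m+1$ cell boundaries of a chain, write the word in Table \ref{tab-chain}.
\end{enumerate}
\end{theorem}

\begin{table}[H]
\begin{center}
Letters written by a chain of $m$ singles\\[3pt]
\begin{tabular}{cc|c|c}
\hline
left end&right end&$m$ odd&$m$ even\\
\hline
open&open&$(\mi)_{m+1}$&$\mi(0)_{m-1}\pl$\\
open&closed&$\mi(0)_{m-1}\pl$&$(\mi)_m0$\\
closed&open&$\pl(0)_{m-1}\mi$&$0(\pl)_m$\\
closed&closed&$0(\pl)_{m-1}0$&$\pl(0)_{m-1}\mi$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab-chain}The leftmost single is taken to be $\pl$. If it is $\mi$, all signs are changed.}
\end{table}

\begin{proof}
Let $D_{2s}$ have $n+1$ digits, and write $D_{2s+2}=100W-W=f_0\cdots f_{n+1}$. Put $w_k=0$ for $k\ge n$. For $k\ge2$,
\[
f_k\equiv w_k-w_{k-2}-t_k\pmod{10},
\]
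where the borrow $t_k$ is 1 exactly when $w_{k+1}w_{k+2}\cdots$ is lexicographically smaller than $w_{k-1}w_k\cdots$. Define $r\ge0$ by
\[
w_{k-1}\ne w_k\ne\cdots\ne w_{k+r-1}=w_{k+r}.
\]
If $r=0$, then $t_k=w_k$, because the sequence $w$ ends in zeros. If $r\ge1$, the two strings first differ where the second has the entry $w_{k+r-2}$, so $t_k=w_{k+r-2}$. Thus $t_k=w_k$ for even $r$, and $t_k=w_{k-1}$ for odd $r$. For even $r$ we get $f_k=9w_{k-2}$. For odd $r$, the patterns $w_{k-2}w_{k-1}w_k=110,\,001,\,010,\,101$ give $f_k=8,\,1,\,9,\,0$ respectively.

The digit $f_k$ sits at the boundary $y$ between cells $k-1$ and $k$ of $C_s$. Let $\ell(x)=\pm1$ be the last nonzero letter of $C_s$ at or before $x$. It changes exactly at the left ends of blocks, so $r$ is the number of consecutive left ends at the start of the sequence $y,y+1,\dots$. With $u(y)=2f_k-9$, we have shown
\begin{equation}\label{eq-u}
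u(y)=\begin{cases}
9\,\ell(y-\frac32)&\mbox{if $r$ is even},\\
9\,\ell(y-\frac12)&\mbox{if $r$ is odd and $y-1$ is a left end},\\
7\,\ell(y-\frac12)&\mbox{if $r$ is odd and $y-1$ is not a left end}.
\end{cases}
\end{equation}
Put $v(y)=-u(-y)$. By antisymmetry, $v$ is given by Eq.~\ref{eq-u} with left and right interchanged. For $2\le k\le n-1$, the raw sign of $D_{2s+2}$ at $y$ is the sign of $u(y)+v(y)$. There are four kinds of points to examine.

\emph{Interior of a gap.} If the block on the left has sign $\sigma$, then $u=9\sigma$ and $v=-9\sigma$. This is (R1).

\emph{Interior of a block of sign $\sigma$.} Here $u=9\sigma$, except that $u=-9\sigma$ at distance 1 from the left end. The same holds for $v$ and the right end. This is (R2).

\emph{Open end of a block of sign $\sigma$}, say the right end. For a long block, $u=9\sigma$ and $v=-7\sigma$, so the letter is $\sigma$. For a single, $u=-9\sigma$ and $v\in\{-7\sigma,-9\sigma\}$, so the letter is $-\sigma$.

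\emph{Points where blocks touch.} Let $y_1<\dots<y_j$ be a maximal run of such points at unit spacing. Let $\sigma$ be the sign just left of $y_j$, and $\tau$ the sign just right of $y_1$, so that $\tau=(-1)^j\sigma$. By maximality $y_j+1$ is not a left end, so $r=j-i+1$ at $y_i$. The point $y_i-1$ is a left end, unless $i=1$ and the block left of $y_1$ is long. Eq.~\ref{eq-u} therefore gives $u(y_i)=9\sigma$, apart from that exception, in which $u(y_1)=7\sigma$ for odd $j$ and $u(y_1)=-9\sigma$ for even $j$. Likewise $v(y_i)=9\tau$, except that $v(y_j)$ is $7\tau$ or $-9\tau$, respectively, if the block right of $y_j$ is long.

For even $j$ the letters are thus $\tau$, except for a 0 at an end of a long block. For odd $j$ they are 0, except where a long block touches a single; there the letter is the sign of the single. This completes (R3). A chain with 0, 1 or 2 closed ends has $j=m-1$, $m$ or $m+1$, and together with the letters at its open ends we obtain Table \ref{tab-chain}.

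Finally, at $k\le1$ the rule writes $\pl$, while the first two raw signs of $D_{2s+2}$ are $\pl0$. By Proposition \ref{prop-seed} this zero is filled with $\pl$, so the filled words agree. The right end follows by antisymmetry.
\end{proof}

The rule is unchanged if all signs are changed, or if left and right are interchanged. We shall also use two simple facts. The first and last letters of a block of $C_{s+1}$ are written letters, not filled ones. A closed end of a long block never receives the sign of that block.

\subsection{Constraints on the motion of a gap}

\begin{definition}
{\bf (Wall):} A wall is a sequence of blocks $I_s$ of $C_s$, over consecutive times, all of the same sign and of length at least 3, whose right ends $\alpha_s$ satisfy
\begin{equation}\label{eq-wall}
\alpha_{s+1}\ge\begin{cases}
\alpha_s+\frac12&\mbox{if the end $\alpha_s$ is open},\\
\alpha_s-\frac32&\mbox{if it is closed}.
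\end{cases}
\end{equation}
If $\alpha_s=\infty$ we require $\alpha_{s+1}=\infty$.
\end{definition}

A block of length $a\ge4$ has a \emph{successor}, namely the block of the next word that contains the letters $(\sigma)_{a-3}$ of (R2). By (R2) and (R3), a block and its successor satisfy Eq.~\ref{eq-wall}. In particular, the infinite blocks on the left form a wall. Walls play a role similar to that of blocking words in cellular automata \citep{kurka}.

\begin{definition}
{\bf (Pulse and flicker):} A \emph{pulse} at $\gamma$ is a gap with fixed midpoint $\gamma$ and fixed signs on its two sides, whose width runs through $3,2,1,0$ periodically. A \emph{flicker} at $\gamma$ is a single of fixed sign that alternates between two positions. In the first it occupies $[\gamma,\gamma+1]$, touches a long block on its left, and is open on its right. In the second it occupies $[\gamma-\frac12,\gamma+\frac12]$, is open on its left, and touches a long block on its right.
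\end{definition}

\begin{proposition}\label{prop-wall}
Consider a wall that starts at time $s_0$ and has finite right ends.
\begin{enumerate}
\item[(i)] Whenever its right end is closed, $\alpha_s\ge\alpha_{s_0}-\frac12$.
\item[(ii)] Suppose it lasts forever and $\alpha_s$ is bounded above. Then eventually either the gap on its right is a pulse, or the next block is a flicker and that gap has widths 0 and 1 alternately.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the wall has sign $\mi$. Let $[\alpha,\beta]$ be the gap on its right, with width $z$ and midpoint $\mu$. Let $J$ be the next block. Primes refer to the next time.

\emph{Step 1: rounds with $z\ge1$.} The letters written at $\alpha,\dots,\beta-1$ are $\mi0\cdots0$. The letter at $\beta$ is $\pl$ if $J$ is long and $\mi$ if $J$ is a single. By Eq.~\ref{eq-wall} there are two possibilities.
\begin{itemize}
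\item $\alpha'=\alpha+\frac12$. Then $J$ is long, $\beta'=\beta-\frac12$ and $\mu'=\mu$. We call such a round \emph{steady}.
\item $\alpha'\ge\beta+\frac12$. Then $\mu'\ge\mu+1$.
\end{itemize}
We claim that
\begin{equation}\label{eq-steady}
\mbox{after two consecutive steady rounds, $J$ has length at least 3.}
\end{equation}
In the first round, the letters written from $\beta$ onward begin with $\pl\mi$, $\pl00$, $\pl0\pl0$ or $\pl0\pl\pl$, according as $J$ has length 2, 3, 4 or more. So $J'$ is a single, or has length 3 and an open right end, or has length at least 4. As the second round is steady, $J'$ is not a single. Its letters then begin with $\pl00\pl$ or $\pl0\pl$, which proves the claim.

\emph{Step 2: contacts.} A \emph{contact} is a time with $z=0$. Put $\gamma=\alpha=\beta$. The letter written at $\gamma-1$ is 0, by (R2). By (R2)--(R4), the letters from $\gamma$ onward are of one of three types:
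\begin{itemize}
\item[(a)] $00$ or $0\mi$. This includes every case in which $J$ is long.
\item[(b)] $0\pl$. Here $J$ begins a chain with $m\ge2$.
\item[(c)] $\pl(0)_{m-1}\mi$. Here $J$ begins a chain of $m$ singles.
\end{itemize}
Define the \emph{height} of the contact as $h=\gamma-\frac12$ for type (b), and $h=\gamma$ otherwise. Let $\gamma^*$ and $h^*$ belong to the next contact. By Step 1, the midpoint does not decrease from the next time until that contact, so $\gamma^*\ge\mu'$. We show that $h^*\ge h$.

No $\mi$ is written at $\gamma-1$ or $\gamma$, so Eq.~\ref{eq-wall} gives either $\alpha'=\gamma-\frac32$ or $\alpha'\ge\gamma+\frac32$. In the latter case $h^*>h$. Assume therefore that $\alpha'=\gamma-\frac32$.

For type (a) we have $z'\ge3$, and for type (b) we have $z'=2$. In both cases $\mu'\ge h$. If some later round before the next contact is not steady, then $\gamma^*\ge h+1$ and $h^*>h$. If all are steady, the next contact has type (a) by (\ref{eq-steady}), and $h^*=\mu'\ge h$.

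For type (c), $J'$ is the single centered at $\gamma$, and $z'=1$. The following round is not steady, so $\alpha''\ge\beta'+\frac12=\gamma$, and hence $\gamma^*\ge\gamma$. If $\gamma^*\ge\gamma+\frac12$, then $h^*\ge h$. If $\gamma^*=\gamma$, then $\alpha''=\beta''=\gamma$, so the chain beginning with $J'$ writes $\mi\pl$ as its first two letters. By Table \ref{tab-chain}, $J'$ then touches a long block on its right. That block writes 0 or $\pl$ at $\gamma+\frac32$. Hence $J''$ does not begin a chain with $m\ge2$, the new contact is not of type (b), and $h^*=h$. Note also that in this case $J'$ has a closed right end, which forces $m=1$ in (c). So $J$ was a single with an open right end.

\emph{Step 3: conclusion.} Heights never decrease, and the first contact is at or to the right of $\alpha_{s_0}$. This proves (i).

In (ii), Eq.~\ref{eq-wall} and boundedness give infinitely many contacts. Their heights lie in $\frac12\mathbb Z$ and are bounded above, so they are eventually constant. Suppose a contact of type (a) or (b) occurs after that. By Step 2, all later contacts have type (a), with $\alpha'=\gamma-\frac32$ and $\mu'=\gamma$, and all later rounds with $z\ge1$ are steady. This is a pulse. Otherwise all late contacts have type (c) with $\gamma^*=\gamma$, and the last paragraph of Step 2 describes a flicker.
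\end{proof}

\begin{corollary}\label{cor-eight}
A block of length at least 8 has an unending sequence of successors, all of length at least 4.
\end{corollary}

\begin{proof}
As long as the successors have length at least 4, they form a wall. By Proposition \ref{prop-wall}(i) and Eq.~\ref{eq-wall}, the right end of the next successor is at most 2 to the left of the original right end. The reflected statement holds at the left end. So the next successor again has length at least $8-4=4$.
\end{proof}

\subsection{Proof that every seed settles to period 8}

Proposition \ref{prop-wall} controls the first gap of the word. To reach the others, we need new walls behind pulses and flickers.

\begin{proposition}\label{prop-next}
\begin{enumerate}
\item[(i)] If a wall is followed by a pulse, the blocks on the right of the pulse eventually form a wall.
\item[(ii)] The blocks on the right of a flicker at $\gamma$ eventually do one of two things. Either they form a wall, with left ends $\gamma+2$ and $\gamma+\frac12$ alternately. Or they occupy $[\gamma+3,\gamma+6]$ and $[\gamma+\frac12,\gamma+\frac72]$ alternately, and the next block is a flicker at $\gamma+6$.
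\end{enumerate}
\end{proposition}

\begin{proof}
(i) Keep the notation of the previous proof. At a contact, $J$ has length at least 3 by (\ref{eq-steady}). Since $z'=3$, the letter written at $\gamma+2$ is $\pl$, so the length is in fact at least 4. All other rounds are steady, so $J$ is always long. It never has length 2, because $J'$ would then be a single.

If $J$ has length at least 4, then $J'$ is its successor. If it has length 3, the round is steady and $\pl00$ is written at $\beta,\beta+1,\beta+2$. Since $J'$ is long, it must extend to the letter at $\beta+3$, which is the right end of $J$. In both cases Eq.~\ref{eq-wall} holds.

(ii) Take $\gamma=0$, and let the flicker have sign $\pl$. Let $K$ be the next block. Call a time \emph{even} if the flicker occupies $[0,1]$, and \emph{odd} otherwise.

At an odd time, $K$ is long and begins at $\frac12$. Its length is at least 3, since length 2 would write $\pl$ at $\frac32$, next to the flicker. At an even time, $K$ begins at $1+z$ with $z\ge1$, and the flicker writes $\mi$ at 1. If $K$ were a single, it would write $\pl$ at $1+z$, and $K'$ would be a single. So $K$ is long and writes $\mi$ at $1+z$. Therefore
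\begin{equation}\label{eq-K}
K'\supseteq[\tfrac12,\,z+\tfrac32]\quad\mbox{after an even time.}
\end{equation}

\emph{Case 1: at some odd time $K$ has length at least 4.} It writes $0\mi$ at $\frac32,\frac52$, so at the next even time $K$ begins at 2. Its length is then not 2, since otherwise $\mi\mi\pl$ would be written at $1,2,3$, giving length 2 at an odd time. So $\mi\mi0$ is written at $1,2,3$. The next $K$ has length at least 3 and cannot end with a filled letter, so it again has length at least 4. By induction this situation persists.

Whenever $K$ has length at least 4, $K'$ is its successor. The only other possibility is $K=[2,5]$ at an even time. Then zeros are written at 3 and 4, so $K'$ extends to the letter at 5. Thus Eq.~\ref{eq-wall} always holds, and we have a wall.

\emph{Case 2: $K=[\frac12,\frac72]$ at every odd time.} It writes zeros at $\frac32$ and $\frac52$, so $z\ge2$ at even times. By (\ref{eq-K}), $z=2$. Hence $\mi$ is written at $\frac72$, which shows that this end of $K$ is open. So in every odd word the letter at 4 lies in a gap.

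At an even time, $K$ is long and begins at 3. Length 2 would write $\pl$ at 4. Length at least 4 would write $\mi0\mi$ from 3 onward, and length 3 with an open right end would write $\mi00\mi$. In none of these cases would the letter at 4 lie in a gap. So $K=[3,6]$ with a closed right end, and the letters at 4 and 5 of the next odd word both lie in a gap $[\frac72,\beta]$, with $\beta\ge\frac{11}2$.

This odd word must reproduce the closed end at 6, by writing $\mi\pl$ at $\frac{11}2,\frac{13}2$. By (R1), (R3) and Table \ref{tab-chain}, $\beta=\frac{11}2$, and $[\frac{11}2,\frac{13}2]$ is a single touching a long block on its right. The even word must therefore have written $\pl\mi$ at $6,7$. By (R3) and the table, $[6,7]$ was a single with an open right end. This is a flicker at 6.
\end{proof}

\begin{theorem}\label{th-eight}
For every seed, $C_{s+4}=C_s$ for all large $s$, and eventually every gap is a pulse or is adjacent to a flicker. For every large even $t$, writing $D_t=10X$ as a string of digits,
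\[
D_{t+8j}=10\,(9)_{2j}\,X\,(0)_{2j}\qquad(j=0,1,2,\dots).
\]
\end{theorem}

\begin{proof}
The infinite blocks on the left form a wall with $\alpha_s\le0$. By Proposition \ref{prop-wall}, the first gap is eventually periodic. By antisymmetry so is the last gap. Hence all gaps stay in a fixed bounded interval, and the number of blocks is bounded.

We now move from left to right. If a wall is the last block at some time, it remains so. Otherwise its right ends are bounded, and by Proposition \ref{prop-wall} it is eventually followed by a pulse or a flicker. By Proposition \ref{prop-next}, this is eventually followed by another wall, or by a block of length 3 and another flicker. Each stage shows that at least one further gap has endpoints of period dividing 4. Since the number of blocks is bounded, we reach the last block after finitely many stages. This proves the first statement.

Let $D_{2s}$ have $n+1$ digits, with $s$ large. The integer $D_{2s+8}$ has the same extended word, and two more cells on each side. So its string in Proposition \ref{prop-webster} is $11W00$ in place of $W$, and
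\[
D_{2s+10}=1089\cdot10^{n+2}+100\,D_{2s+2}.
\]
If $D_{2s+2}$ is the string $10X$, with $X$ of length $n$, the right side is the string $1099X00$. Repeating this gives the formula.
\end{proof}

\subsection{The two rhythms, and construction of many trajectories with each}

The \emph{middle} of an integer is its central digit if the number of digits is odd, and its two central digits otherwise.

\begin{theorem}\label{th-rhythm}
In every trajectory that loses a digit only finitely often, the middle eventually runs through one of the two cycles
\[
\mbox{\rm(A)}\quad98,\,08,\,8,\,9,\,99,\,99,\,9,\,9;\qquad\qquad
\mbox{\rm(B)}\quad01,\,91,\,1,\,0,\,00,\,00,\,0,\,0 .
\]
The rhythm is (A) if the block on the left of the central gap is eventually $\pl$, and (B) if it is eventually $\mi$.
\end{theorem}

\begin{proof}
By Theorem \ref{th-loss} we may start from a seed. By antisymmetry the number of gaps is odd, and the central one always has midpoint 0. Neither gap adjacent to a flicker has a constant midpoint. So by Theorem \ref{th-eight} the central gap is eventually a pulse. By Proposition \ref{prop-next}(i) and antisymmetry, both its neighbors have length at least 3.

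Suppose the left neighbor is $\pl$, and let $z$ be the width of the pulse in $C_s$. By Eq.~\ref{eq-u}, $D_{2s+2}$ has the digit 8 at $y=z/2$, and the digit 9 at the middle positions to the left of $z/2$. For the successive widths $z=1,0,3,2$, its middle is therefore $98,\,8,\,99,\,9$.

In $C_{s+1}$, the first nonzero letter to the right of the middle digits is $\mi$. So in the next subtraction, 1 is borrowed from the middle. The middle 98 becomes $98-89-1=08$, and the other three become $9,\,99,\,9$. This is (A).

If the left neighbor is $\mi$, Eq.~\ref{eq-u} gives the middles $01,\,1,\,00,\,0$, and nothing is borrowed from them. They become $91,\,0,\,00,\,0$. This is (B).
\end{proof}

\begin{theorem}\label{th-many}
The following hold for each of the rhythms (A) and (B).
\begin{enumerate}
\item[(i)] The integers that diverge with this rhythm have positive lower density.
\item[(ii)] For all large $x$, at least $x^{1/20}$ integers below $x$ diverge with this rhythm and have pairwise disjoint trajectories.
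\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $N\ge24$ and fix a sign $\sigma$. Among the $N$-digit seeds counted in Theorem \ref{th-density}, a fraction $0.45^8$ have $\sigma$ as each of the eight raw signs just left of the center. For these, the central gap lies between two blocks of length at least 8. By Corollary \ref{cor-eight} both have successors forever, and by (R1)--(R3) no block ever appears between them. By Theorem \ref{th-rhythm}, $\sigma$ decides the rhythm.

(ii) Write $m=a_1+\dots+a_k$ as an ordered sum with all $a_i\ge6$. Form the antisymmetric word of length $2m$ whose left half is $(\pl)_{a_1}(\mi)_{a_2}(\pl)_{a_3}\cdots$. Replacing $\pl$ by 1 and $\mi$ by 0 gives a seed with this comparison word.

All its gaps have width 0. By (R1)--(R3), one round later they have width 3 and the same midpoints, and all blocks have length at least 3. In the next three rounds the widths are $2,1,0$, and the original extended word returns. Thus every gap is a pulse from the start, and the parity of $k$ decides the rhythm.

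If two of these trajectories meet, they share a term at which a subtraction is made. They then have a word $C_s$ in common, hence the same midpoints, hence the same ordered sum.

Let $Q(m)$ be the number of such sums. Separating the cases $a_k>6$ and $a_k=6$ gives $Q(m)=Q(m-1)+Q(m-6)$ for $m\ge12$. Since $1.28^6<1.28^5+1$, we have $Q(m)\ge c\cdot1.28^m$ for $m\ge6$, with some $c>0$. Appending either $12$ or $6+6$ to a sum for $m-12$ shows that each parity of $k$ occurs at least $Q(m-12)$ times. Take $m=\lfloor\frac12\log_{10}x\rfloor$. The result follows from $\frac12\log_{10}1.28>0.053$.
\end{proof}

For rhythm (A), part (ii) proves the conjecture of Almirantis and Li, even if trajectories that merge are counted as one. The existence of rhythm (B) shows that the rhythm they observed is not shared by all diverging trajectories.

\section{Discussion}

Divergence is common because a subtraction followed by an addition keeps only the comparison word of an integer. An escaping word reproduces its own beginning, and the inner digits cannot interfere with this. The inner part of the word may rearrange itself for a long time, but the heights in Proposition \ref{prop-wall} can move in one direction only, and this forces it to settle. The period 8 comes from the pulse: a gap narrows by one cell per round, and reopens to width 3 when it closes.

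Our bound of $5\%$ holds for every length from eight digits on, but it counts only integers that are already seeds. It is smaller than the share of about $20\%$ found numerically by \citet{AL24}. We have not decided whether almost all integers diverge, nor whether every diverging trajectory contains a seed. By Theorem \ref{th-loss}, one without a seed would have to lose digits infinitely often. The two conjectures of \citet{AL25} on cycles, that every cycle contains a Papadakis--Webster integer and that periods above 71 occur, are not settled here.

Table \ref{tab-summary} compares our results with those previously available.

\begin{table}[H]\small
\begin{center}
Diverging trajectories of IDR\\[3pt]
\begin{tabular}{p{2.5cm}|p{3.5cm}|p{5cm}}
\hline
question&Almirantis and Li&this article\\
\hline
share of diverging integers&numerical estimates&above $5\%$ for every length $N\ge8$ (Theorem \ref{th-density})\\
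\hline
period 8&shown for $10(9)_i89(0)_i$, otherwise observed&whenever digits are lost only finitely often (Theorems \ref{th-loss}, \ref{th-eight})\\
\hline
rhythms&one observed&exactly two in this class, each of positive lower density (Theorems \ref{th-rhythm}, \ref{th-many})\\
\hline
number of trajectories&infinitely many conjectured&at least $x^{1/20}$ disjoint ones starting below $x$ (Theorem \ref{th-many})\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab-summary}Earlier and present results in the decimal system.}
\end{table}

\section*{Appendices}
\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{table}{0}
\renewcommand{\thetable}{A.\arabic{table}}

\section{Integers in a trajectory with the second rhythm}

The seed $10998900001099998900$ has comparison word $(\pl)_4(\mi)_6(\pl)_6(\mi)_4$. Its three gaps are pulses, and the block on the left of the central one is $\mi$. Table \ref{tab-B} shows one period.

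\begin{table}[H]
\begin{center}
One period of rhythm (B)\\[3pt]
\begin{tabular}{c|c|c}
\hline
$t$&$D_t$&next step\\
\hline
0&109989000\underline{01}099998900&$-$\\
1&100089009\underline{91}099008999&$+$\\
2&1099890000\underline{1}0999989000&$-$\\
3&1089990010\underline{0}0998999099&$+$\\
4&1099998900\underline{00}1099998900&$-$\\
5&1000998999\underline{00}1000998999&$+$\\
6&10999989000\underline{0}10999989000&$-$\\
7&10900989099\underline{0}10900989099&$+$\\
\hline
8&10999989000\underline{01}09999890000&$-$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab-B}The middle digits are underlined. With $X=998900001099998900$, the first and last rows are the strings $10X$ and $1099X00$.}
\end{table}

\section{Divergence beyond the decimal system}

Let $b\ge3$. Define seeds as before, with the condition $1\le e_0-e_n<b/2$. In Propositions \ref{prop-webster} and \ref{prop-seed}, replace the multiplier 99 by $b^2-1$, and the digits 9 and 8 by $[b-1]$ and $[b-2]$. If $W$ begins with 1111, then
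\[
(b+1)(1-b^{-4})\le(b^2-1)\,Wb^{-n}<b+1,
\]
so $F$ begins with $10[b-1][b-1]$. If $W$ ends with 1100, then $F$ ends with $[b-2][b-1]00$. The remaining steps are unchanged, and every seed diverges.

In the count of Theorem \ref{th-density}, the first factor becomes $\frac{3b-1}{8b}$ for odd $b$ and $\frac{3(b-2)}{8(b-1)}$ for even $b$. Both are at least $\frac14$. The other two factors become
\[
\frac{b+1}{2b}>\frac12,\qquad\Big(\frac{b+1}{2b}\Big)^2-\frac1{b^2}>\frac14 .
\]
So in every base $b\ge3$ and for every $N\ge8$, more than $1/32$ of the $N$-digit integers diverge.

In the proof of Theorem \ref{th-rule}, take $u=2f_k-(b-1)$. The constants 9 and 7 become $b-1$ and $b-3$, and the proof uses only $b-1>b-3\ge0$. The block rule is therefore the same in all these bases. Consequently Theorem \ref{th-eight} holds with 9 replaced by $[b-1]$, and every seed ends in rhythm (A) or (B), with 9 and 8 replaced as above. Theorem \ref{th-many} also holds, with $0.45$ replaced by $\frac{b-1}{2b}$ in its proof, and $1/20$ replaced by any exponent below $\frac12\log_b1.28$. The proof of Theorem \ref{th-loss} uses particular decimal digits, and we claim that theorem for base 10 only.

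\begin{thebibliography}{9}

\bibitem[Almirantis and Li(2024)]{AL24}
Y Almirantis, W Li (2024), Rich dynamical behaviors from a digital reversal operation, arXiv:2408.02527.

\bibitem[Almirantis and Li(2025)]{AL25}
Y Almirantis, W Li (2025), Extending the 1089 attractor to any number of digits and any number of steps, \emph{Fibonacci Quarterly}, doi:10.1080/00150517.2025.2526504; arXiv:2410.11784.

\bibitem[Behrends(2015)]{behrends}
E Behrends (2015), The mystery of the number 1089 -- how Fibonacci numbers come into play, \emph{Elem. Math.}, 70:144--152.

\bibitem[Guy(1989)]{guy}
RK Guy (1989), Conway's RATS and other reversals, \emph{Amer. Math. Monthly}, 96:425--428.

\bibitem[K\r{u}rka(1997)]{kurka}
P K\r{u}rka (1997), Languages, equicontinuity and attractors in cellular automata, \emph{Ergodic Theory Dynam. Systems}, 17:417--433.

\bibitem[Shattuck and Cooper(2001)]{shattuck}
S Shattuck, C Cooper (2001), Divergent RATS sequences, \emph{Fibonacci Quarterly}, 39:101--106.

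\bibitem[Trigg(1973)]{trigg}
CW Trigg (1973), Versum sequences in the binary system, \emph{Pacific J. Math.}, 47(1).

\bibitem[Webster(1995)]{webster}
R Webster (1995), A combinatorial problem with a Fibonacci solution, \emph{Fibonacci Quarterly}, 33:26--31.

\end{thebibliography}

\end{document}
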